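\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\Q}{\mathbf Q}\newcommand{\Z}{\mathbf Z}
\newcommand{\Cp}{\mathbf C_p}\newcommand{\Fb}{\overline{\mathbf F}_p}
\newcommand{\Gm}{\mathbb G_m}\newcommand{\so}{\mathcal O}
\newcommand{\Ob}{\overline{\mathcal O}{}^{\times}}
\newcommand{\V}{\mathcal V}\newcommand{\F}{\mathcal F}
\newcommand{\h}{\mathrm H}\newcommand{\R}{\mathrm R}
\newcommand{\et}{\textup{\'et}}\newcommand{\proet}{\textup{pro\'et}}
\newcommand{\HK}{\mathrm{HK}}\newcommand{\gr}{\mathrm{gr}}
\newcommand{\hsum}{\widehat{\bigoplus}_{\ell\ne p}}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\coker}{coker}
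\DeclareMathOperator{\Exp}{Exp}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}

\begin{document}
\title{$\Gm$-cohomology of arbitrary smooth $p$-adic Stein spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the graded pieces of the Gilles--Junger filtration on the \'etale $\Gm$-cohomology of every smooth $p$-adic Stein space, and we show that this cohomology vanishes above the dimension. The new terms come from the rational cohomology of $\Gm$ modulo principal units, which we compute on special fibres. We also find the exact range of degrees in which Grothendieck's torsion theorem holds for smooth affinoids. In particular, the cohomological Brauer group of a smooth affinoid surface over $\Cp$ is torsion, and we compute that of every smooth Stein surface over $\Cp$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

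Let $C$ be the completed algebraic closure of a complete discretely valued field $K$ of characteristic $0$ with perfect residue field of characteristic $p$. Let $k$ be the residue field of $C$, so that $k=\Fb$ exactly when $C=\Cp$. This paper studies the groups $\h^i_{\et}(X,\Gm)$, $i\ge2$, for a smooth Stein space $X=\bigcup_nX_n$ over $C$. The first of them is the cohomological Brauer group.

For a regular noetherian scheme these groups are torsion \cite[Proposition 1.4]{Gr}, so Kummer theory controls them. This fails already for the analytic affine space, whose $\Gm$-cohomology is a space of differential forms, as shown by Ertl, Gilles and Nizio\l{} \cite{EGN}. The most general result so far is due to Gilles and Junger. Put $U=1+\mathfrak m_C\so^+$ and $\Ob=\Gm/U$, and let $\HK^i(X)$ be the twisted Hyodo--Kato cohomology recalled in \S\ref{padic}.

\begin{theorem}[\cite{GJ}]\label{old}
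There is a filtration $\F_0\subset\F_1\subset\F_2=\h^i_{\et}(X,\Gm)$. Assume, for all $j\ge1$:
\begin{itemize}
\item[$(\mathbf H_1)$] the groups $\h^j_{\et}(X_n,\Ob)$ are torsion, and $\R^1\varprojlim_n\Ob(X_n)=0$;
\item[$(\mathbf H_2)$] the systems $(\h^j_{\et}(X_n,\mu_m))_n$, $p\nmid m$, are the reductions of one system of finite free $\Z[1/p]$-modules, and each $\Pic(X_n)$ is $m$-divisible;
\item[$(\mathbf H_3)$] the map $\h^j_{\et}(X,\Z_p(j))\to\HK^j(X)$ is injective.
\end{itemize}
Then the graded pieces $\gr^0,\gr^1,\gr^2$ are
\[\Omega^{i-1}(X)(1-i)/\ker d,\qquad \HK^i(X)(1-i)/\h^i_{\et}(X,\Z_p(1)),\qquad \hsum\h^i_{\et}(X,\mu_{\ell^\infty}).\]
\end{theorem}

They check the hypotheses for affine spaces, tori and Drinfeld spaces. They regard the torsion condition as the main one, expect it for a large class of affinoids, and suggest studying it on the special fibre of a model. Our first result says exactly when it is automatic.

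\begin{theorem}\label{range}
For $d\ge1$ and $i\ge2$ the following are equivalent.
\begin{itemize}
\item[(a)] $\h^i_{\et}(Z,\Gm)$ is torsion for every smooth affinoid $Z/C$ of dimension $d$.
\item[(b)] $\h^i_{\et}(X,\mu_\infty)\to\h^i_{\et}(X,\Gm)$ is onto for every smooth Stein space $X/C$ of dimension $d$.
\item[(c)] Either $i>d$, or $i=d$ and $C=\Cp$.
\end{itemize}
When \textup{(c)} fails, the formula for $\gr^2$ in Theorem \ref{old} is false for some product of $d$ affine curves.
\end{theorem}

A general formula therefore needs new terms. They come from the $\Q$-vector spaces
\[M^j(X):=\h^j_{\et}(X,\V),\qquad \V:=\Ob\otimes\Q .\]
Here is a short form of our main theorem. The three graded pieces are given in Theorem \ref{main}.

\begin{theorem}\label{mainintro}
Let $X/C$ be any smooth Stein space of dimension $d$, and let $i\ge2$. There is an exact sequence
\begin{equation}\label{les}
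M^{i-1}(X)\xrightarrow{\partial}\h^i_{\et}(X,\mu_\infty)\to\h^i_{\et}(X,\Gm)\to M^i(X)\xrightarrow{\partial}\h^{i+1}_{\et}(X,\mu_\infty),
\end{equation}
and $\h^i_{\et}(X,\Gm)=0$ for $i>d$. If $X$ has a strictly semistable model with special fibre $Y$, then $M^i(X)\simeq\h^i(Y,\so_Y^\times\otimes\Q)$. If $C=\Cp$, then $M^j(X)$ is the limit of the finite-dimensional spaces $M^j(X_n)$, and $M^d(X)=0$ when $d\ge2$.
\end{theorem}

\begin{corollary}\label{surf}
For every smooth Stein surface $X$ over $\Cp$ one has $\h^i_{\et}(X,\Gm)=0$ for $i\ge3$, and
\[\h^2_{\et}(X,\Gm)\simeq\coker\Big(\varprojlim_n\Pic(X_n)_\Q\to\h^2_{\et}(X,\mu_{p^\infty})\oplus\hsum\h^2_{\et}(X,\mu_{\ell^\infty})\Big).\]
\end{corollary}

\begin{remark}
\begin{itemize}
\item The corollary applies to all finite levels of the Drinfeld and Lubin--Tate towers for $\mathrm{GL}_3$.
\item For $3\le i\le d$ we do not know whether the prime-to-$p$ part of $\h^i_{\et}(X,\mu_\infty)$ is always the completed direct sum. It is an extension of that sum by an explicit $\R^1\varprojlim$. Theorem \ref{mainintro} does not depend on this question.
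\item Torsion is not preserved by taking the product with an annulus, contrary to \cite[Proposition 1.3]{GJ}. The examples treated there are not affected; see Remark \ref{correction}.
\end{itemize}
\end{remark}

Let us comment on the proofs. The sequence \eqref{les} is formal, and the work lies in controlling its terms. We first show that $M^i$ can be read on special fibres. In degree one, such comparisons go back to van der Put \cite{vdP} for curves; see also \cite{KST}. In Scholze's theory \cite{Sc} one has $\Z(1)=\Ob[-1]$, so $M^j$ is motivic cohomology of weight one. The comparisons of Section \ref{special} are thus concrete forms of the relation between analytic motives and motives of special fibres \cite{AGV,Sc}. We use them as tools and prove them directly. The vanishing of $M^d$ over $\Cp$ then comes from a weight argument, which embeds $M^d$ in $\ell$-adic cohomology of degree $d+1$. To pass from affinoids to Stein spaces without $(\mathbf H_2)$, we prove two Mittag-Leffler statements that are uniform in $\ell$. One is an analogue of the theorem of Andreotti and Narasimhan on Runge pairs \cite{AN}. The other uses $1$-motives.

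Section \ref{filt} states the main theorem and deduces it from the later sections. Section \ref{special} treats special fibres and Section \ref{prime} the prime-to-$p$ part. Section \ref{tors} proves Theorem \ref{range}.

\subsubsection*{Notation and conventions.}
Rigid spaces are separated, taut, countable at infinity and equidimensional. Stein spaces are those of Kiehl: each $X_n\Subset X_{n+1}$ is a Weierstrass domain. We write $|Z|$ for the Berkovich space of $Z$, $\mathbf B$ for the closed unit disc, $\mathbf S=\{|T|=1\}$, and $v$ for the valuation with $v(p)=1$. We put $A_\Q=A\otimes\Q$. The sheaf of roots of unity is $\mu_\infty=\mu_{p^\infty}\oplus\mu_{p'}$. On $k$-schemes, $\so^\times$-cohomology is Zariski cohomology unless stated otherwise. We enlarge $K$ freely, and take it finite over $\Q_p$ if $C=\Cp$.

We use two facts about a smooth connected affinoid $Z/C$ of dimension $d$.
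\begin{itemize}
\item[(E)] For $K$ large, $Z=\widehat{\mathcal Z}_C$ with $\mathcal Z$ affine, flat and of finite type over $\so_K$, with smooth geometrically connected generic fibre \cite[Th\'eor\`eme 7 and Remarque 2]{El}.
\item[(A)] $\h^j_{\et}(Z,\mu_m)=0$ for $j>d$ and all $m\ge1$. This is due to Berkovich when $p\nmid m$; see \cite{GZ} in general.
\end{itemize}
For $p\nmid m$, the $\Z/m$-cohomology of $\widehat{\mathcal Z}_C$ is that of the geometric special fibre with coefficients in the nearby cycles, for any $\mathcal Z$ of finite type \cite[\S5]{Be2}. In particular it is finite.

\section{The filtration on $\h^i_{\et}(X,\Gm)$}\label{filt}

\subsection{The sheaf $\V$}
The \'etale sheaf $\Gm$ is divisible, and the logarithm identifies $U/\mu_{p^\infty}=U\otimes\Q$ with $\so$ \cite[Lemma 2.18]{He}. This gives exact sequences
\[0\to\mu_\infty\to\Gm\to\Gm\otimes\Q\to0,\qquad 0\to\so\to\Gm\otimes\Q\to\V\to0 .\]
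If $X$ is smooth and either affinoid or Stein, then $\so$ is acyclic. Hence $M^j(X)=\h^j_{\et}(X,\Gm\otimes\Q)$ for $j\ge1$, and the first sequence gives \eqref{les}. We write $\partial=(\partial_p,\partial')$ according to $\mu_\infty=\mu_{p^\infty}\oplus\mu_{p'}$. For a smooth affinoid $Z$, quasi-compactness gives
\begin{equation}\label{aff}
M^0(Z)=(\so(Z)^\times/U(Z))_\Q,\qquad M^j(Z)=\h^j_{\et}(Z,\Ob)_\Q=\h^j_{\et}(Z,\Gm)_\Q\quad(j\ge1).
\end{equation}

\subsection{The $p$-part}\label{padic}
Let $X$ be smooth and Stein, and $i\ge2$. Put $\HK^i(X)=(\h^i_{\HK}(X)\otimes^{\Box}\widehat{\mathbf B}^+_{\rm st})^{N=0,\varphi=p^i}$. By \cite[Theorem 1.8]{CDN} and \cite[Theorem 7.7]{Bo} there is an exact sequence
\begin{equation}\label{cdn}
0\to\Omega^{i-1}(X)(1-i)/\ker d\xrightarrow{\Exp}\h^i_{\proet}(X,\Q_p(1))\xrightarrow{\ h\ }\HK^i(X)(1-i)\to0 .
\end{equation}
The subgroup $\F_1\subset\h^i_{\et}(X,\Gm)$ is the image of $\h^i_{\et}(X,U)=\h^i_{\et}(X,\mu_{p^\infty})$. The subgroup $\F_0$ is the image of $\Omega^{i-1}(X)(1-i)$ under $\Exp$ followed by $\Q_p(1)\to\mu_{p^\infty}$. This agrees with the definition in \cite{GJ}, by the comparison of boundary maps in \cite[\S3]{EGN}.

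The map $\partial_p$ lifts to $\Q_p(1)$. Indeed, let $\nu:X_{\proet}\to X_{\et}$ be the projection and $G=\varprojlim_{x\mapsto x^p}\nu^*\Gm$. Then $G\otimes\Q$ is an extension of $\nu^*(\Gm\otimes\Q)$ by $\Q_p(1)$, whence a boundary map
\[c:M^{i-1}(X)\to\h^i_{\proet}(X,\Q_p(1)).\]
The map $G\otimes\Q=G\otimes\Z_{(p)}\to\nu^*(\Gm/\mu_{p'})$ is a morphism of extensions, so $c$ lifts $\partial_p$. Let $\iota_i:\h^i_{\proet}(X,\Z_p(1))\to\h^i_{\proet}(X,\Q_p(1))$ be the natural map, and put
\[\Lambda^i=\operatorname{im}(\iota_i)+c\big(\ker(\partial'|_{M^{i-1}(X)})\big)\subset\h^i_{\proet}(X,\Q_p(1)).\]

\subsection{Main theorem}

\begin{theorem}\label{main}
Let $X=\bigcup_nX_n$ be any smooth Stein space of dimension $d$ over $C$, and let $i\ge2$.
\begin{enumerate}
\item One has $\gr^0\simeq\Omega^{i-1}(X)(1-i)/\Exp^{-1}(\Lambda^i)$, and there are exact sequences
\begin{gather*}
0\to\HK^i(X)(1-i)/h(\Lambda^i)\to\gr^1\to\ker\iota_{i+1}\to0,\\
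0\to\h^i_{\et}(X,\mu_{p'})/\partial'M^{i-1}(X)\to\gr^2\to\ker(\partial|_{M^i(X)})\to0 .
\end{gather*}
\item There is an exact sequence
\[0\to\R^1\varprojlim_n\h^{i-1}_{\et}(X_n,\mu_{p'})\to\h^i_{\et}(X,\mu_{p'})\to\hsum\h^i_{\et}(X,\mu_{\ell^\infty})\to0,\]
whose first term vanishes if $i=2$ or $i>d$.
\item $M^i(X_n)=\varinjlim_Y\h^i(Y,\so_Y^\times)_\Q$, where $Y$ runs over the special fibres of the formal models of $X_n$. If $X$ has a strictly semistable model with special fibre $Y$, then $M^i(X)=\h^i(Y,\so_Y^\times\otimes\Q)$.
\item If $C=\Cp$, then for all $j$ the spaces $M^j(X_n)$ are finite-dimensional and $M^j(X)=\varprojlim_nM^j(X_n)$. Moreover $M^d(X)=0$ if $d\ge2$.
\item If $i>d$, then $M^i(X)=0$ and $\h^i_{\et}(X,\Gm)=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
This contains Theorem \ref{old}. The group $M^0(X_n)$ is finite-dimensional modulo locally constant functions, so these groups form a Mittag-Leffler system. Under $(\mathbf H_1)$ we therefore have $M^j(X)=0$ for all $j\ge1$. Then \eqref{les} even gives a canonical splitting of $\F_2\to\gr^2$. Hypothesis $(\mathbf H_2)$ kills the $\R^1\varprojlim$ in (2), by \cite[\S4]{GJ}. Hypothesis $(\mathbf H_3)$ then gives $\Exp^{-1}(\Lambda^i)=\ker d$ and $\ker\iota_{i+1}=0$. The way to drop $(\mathbf H_3)$ alone is already indicated in \cite[\S2.3]{GJ}.
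\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
(1) The sequence \eqref{les} gives the description of $\gr^2$, and shows that $\F_1=\h^i_{\et}(X,\mu_{p^\infty})/\partial_p(\ker\partial')$. Since $c$ lifts $\partial_p$, we obtain
\[0\to\h^i_{\proet}(X,\Q_p(1))/\Lambda^i\to\F_1\to\ker\iota_{i+1}\to0 .\]
Now apply \eqref{cdn}.

(2) This is the Milnor sequence, combined with Lemma \ref{sum}, Propositions \ref{runge} and \ref{ML1}, and (A).

(3) See Propositions \ref{ss} and \ref{colim}.

(4) The spaces $M^j(X_n)$ are finite-dimensional by Corollary \ref{finite}, so their $\R^1\varprojlim$ vanishes. The last claim follows from Theorem \ref{top}.

(5) The compact spaces $|X_n|$ have dimension at most $d$. By \S\ref{berk}, $M^j(X_n)=0$ for $j>d$ and $M^d(X_{n+1})\to M^d(X_n)$ is onto. Hence $M^i(X)=0$. By (2) and (A), $\h^i_{\et}(X,\mu_{p'})=0$.

Both outer terms of \eqref{cdn} vanish for $i>d$; for the right one use the Hyodo--Kato isomorphism and $\h^i_{\rm dR}(X)=0$. By (A), the complex $\R\Gamma_{\proet}(X,\Z_p(1))=\R\varprojlim_n\R\Gamma_{\et}(X_n,\mu_{p^n})$ lies in degrees at most $d+1$, so its $\h^{i+1}$ is zero. Thus $\h^i_{\et}(X,\mu_{p^\infty})=0$, and \eqref{les} concludes.
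\end{proof}

Theorem \ref{mainintro} follows. Corollary \ref{surf} follows from \eqref{les}, \eqref{aff} and parts (2), (4), (5).

\section{Reduction to the special fibre}\label{special}

\subsection{Preliminaries}\label{berk}
We need rigid spaces $Z$ over arbitrary complete extensions $L$ of $C$; formula \eqref{aff} still holds there. For a complete extension $F$ of $C$ put $\V(F)=(F^\times/(1+F^{\circ\circ}))_\Q$.

The stalk of $\V$ at a geometric point $\operatorname{Spa}(F,F^+)$ is $\V(F)$, so $\V$ is overconvergent. Hence the stalks of its higher direct images on $|Z|$ are Galois cohomology groups of the completed residue fields $\mathcal H(x)$ (\cite[Theorem 8.3.5]{Hu}, \cite[Proposition 4.2.4]{Be1}). They vanish because the coefficients are rational. So
\[M^j(Z)=\h^j(|Z|,\V),\qquad\V_x=\V(\mathcal H(x)).\]
In particular $g^{-1}\V=\V$ whenever $g$ preserves completed residue fields, for instance when $g$ is the inclusion of a fibre. For a morphism of quasi-compact spaces, topological proper base change thus computes the stalks of the higher direct images of $\V$ as the groups $M^j$ of the fibres. Also $|Z|$ has cohomological dimension at most $\dim Z$ \cite[Proposition 1.2.18]{Be1}.

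\begin{lemma}\label{homot}
For $Z$ quasi-compact, $M^j(Z\times\mathbf B)=M^j(Z)$ and $M^j(Z\times\mathbf S)=M^j(Z)\oplus\h^j(|Z|,\Q)$. The last summand is embedded by cup product with $T$.
\end{lemma}

\begin{proof}
The rings of functions on $\mathbf B_F$ and $\mathbf S_F$ are principal. By \eqref{aff} and the dimension bound, their groups $M^j$ vanish for $j\ge1$. Their groups $M^0$ are $\V(F)$ and $\V(F)\oplus\Q\,T$. So the derived direct images on $|Z|$ are $\V$ and $\V\oplus\Q\,T$.
\end{proof}

\subsection{Good and semistable reduction}
For a formal scheme with special fibre $Y$, let $\lambda$ be the specialization morphism from the generic fibre to $Y$. For $W\subset Y$ open, let $W_\eta$ be the generic fibre of the corresponding formal open.

\begin{lemma}\label{good}
Let $Z$ be the generic fibre of a quasi-compact smooth formal $\so_L$-scheme with special fibre $Y$. Then $\R^q\lambda_*\V=0$ for $q>0$, and $\lambda_*\V$ is an extension of the constant sheaf $|L^\times|_\Q$ by $\so_Y^\times\otimes\Q$. Consequently $M^1(Z)=\Pic(Y)_\Q$ and $M^j(Z)=0$ for $j\ge2$.
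\end{lemma}

\begin{proof}
For $W$ affine and irreducible, the spectral norm of $W_\eta$ is multiplicative with values in $|L|$. With \eqref{aff} this describes $\lambda_*\V$. The last sentence follows from the rest, since $\h^j(Y,\so_Y^\times)=0$ for $j\ge2$.

For the vanishing we follow Gabber's proof of the Gersten conjecture \cite{CHK}. Let $q>0$, $\alpha\in M^q(W_\eta)$ and $y\in W$. We show that $\alpha$ dies near $y$. The compact sets $|W'_\eta|$, for $W'\subset W$ dense and open, intersect in a single point. So $\alpha$ vanishes on $(W\setminus D)_\eta$ for some closed $D\subsetneq W$, and we may assume $y\in D$.

The residue field of $L$ is infinite. By \cite[Theorem 3.1.1]{CHK}, after shrinking $W$ around $y$ there are an open subset $B$ of an affine space and an \'etale map $\phi:W\to\mathbb A^1_B$ such that $D$ is finite over $B$, $\phi|_D$ is a closed immersion, and $\phi^{-1}(\phi(D))=D$. The coordinates of $\phi$ are defined on the original affine $W$, so $\phi$ lifts to an \'etale map of formal schemes.

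By Hensel's lemma, the map of tubes $]D[\,\to\,]\phi(D)[$ is bijective on points with values in any complete field. It is topologically proper, so it is a homeomorphism preserving completed residue fields. The class $\alpha$ therefore comes from $\h^q_c(]D[,\V)=\h^q_c(]\phi(D)[,\V)$. As $\phi(D)$ is closed in $\mathbb P^1_B$, its tube is open in $|\mathbb P^1\times B_\eta|$. Extension by zero gives $\beta\in M^q(\mathbb P^1\times B_\eta)$ with $\phi^*\beta=\alpha$, and $\beta$ vanishes on the section $\infty$. By Lemma \ref{homot}, $\beta$ vanishes on $\{|T|\ge1\}\times B_\eta$, hence on the section $1$, hence on $\{|T|\le1\}\times B_\eta$. So $\alpha=0$.
\end{proof}

A formal $\so_C$-scheme is \emph{strictly semistable} if it is Zariski locally \'etale over
\begin{equation}\label{chart}
\mathfrak P=\Spf\so_C\langle T_0,\dots,T_r,T_{r+1}^{\pm1},\dots,T_d^{\pm1}\rangle/(T_0\cdots T_r-a),\qquad0<|a|<1 .
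\end{equation}
Let $Y_j$ be the components of its special fibre $Y$, and $Y_J=\bigcap_{j\in J}Y_j$. Put $Y^{(s)}=\coprod_{\#J=s+1}Y_J$, with its map $a_s:Y^{(s)}\to Y$. We have the usual \v Cech resolution
\begin{equation}\label{cech}
0\to\so_Y^\times\to a_{0*}\so^\times\xrightarrow{\delta}a_{1*}\so^\times\xrightarrow{\delta}\cdots\xrightarrow{\delta}a_{d*}\so^\times\to0 .
\end{equation}
It yields a spectral sequence with only the rows $q=0,1$:
\begin{equation}\label{spec}
E_1^{s,q}=\h^q(Y^{(s)},\so^\times\otimes\Q)\Rightarrow\h^{s+q}(Y,\so_Y^\times\otimes\Q).
\end{equation}

\begin{proposition}\label{ss}
For a strictly semistable formal scheme with generic fibre $X$, one has $\R^q\lambda_*\V=0$ for $q>0$, and there is an exact sequence
\[0\to\so_Y^\times\otimes\Q\to\lambda_*\V\to a_{0*}\Q\to0 .\]
Hence $M^i(X)=\h^i(Y,\so_Y^\times\otimes\Q)$ for $i\ge2$.
\end{proposition}

\begin{proof}
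The last map takes valuations at the points of $|X|$ above the generic points of $Y$. The sheaf $a_{0*}\Q$ is flasque, so it suffices to compute stalks.

Fix $y\in Y$ and a chart in which $T_0,\dots,T_r$ vanish at $y$. For an affine neighbourhood $W$ of $y$ consider
\[\tau=(v(T_0),\dots,v(T_r)):|W_\eta|\to\Delta=\Big\{t\in\mathbf R_{\ge0}^{r+1}:\sum t_j=v(a)\Big\}.\]
Put $\mathcal G^q=\varinjlim_W\R^q\tau_*\V$. Since $\Delta$ is compact, there is a spectral sequence $\h^s(\Delta,\mathcal G^q)\Rightarrow(\R^{s+q}\lambda_*\V)_y$.

Let $t\in\Delta$, let $J=\{j:t_j>0\}$, and choose $j_0\in J$. Among the monomials in the $T_j$, $j\in J\setminus\{j_0\}$, those with rational valuation at $t$ form a saturated sublattice. Choose a basis $S_1,\dots,S_e$ of it, and complete it to a basis by $R_1,\dots,R_f$. Thus $e+f=\#J-1$. Rescale the $S_j$ by constants to have valuation $0$. The completion $L$ of $C(R_1,\dots,R_f)$ for the valuation given by $t$ has residue field $k$, and $\dim|L^\times|_\Q=f+1$.

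The fibre of $|\mathfrak P_\eta|$ over $t$ is the generic fibre of the formal torus over $\so_L$ with coordinates $S_1,\dots,S_e$ and $T_j$, $j\notin J$. By base change along the \'etale chart, $\tau^{-1}(t)$ has a smooth model over $\so_L$ with special fibre $W_J^\circ\times\Gm^e$. Here $W_J^\circ\subset W\cap Y_J$ is the open set where the $T_j$, $j\notin J$, are invertible.

We apply Lemma \ref{good}. The local ring $\so_{Y_J,y}$ is factorial, so $\mathcal G^q_t=0$ for $q\ge1$. Moreover $\mathcal G^0_t$ contains $(\so_{Y_J,y}^\times)_\Q$ with quotient of dimension
\[(r+1-\#J)+e+(f+1)=r+1 .\]
The classes of $T_0,\dots,T_r$ span this quotient, because their product $a$ spans $|C^\times|_\Q$. So they form a basis of it.

Thus $\mathcal G^0$ is the direct sum of the constant sheaf $\Q^{r+1}$ and of the quotient of the constant sheaf $(\so_{Y,y}^\times)_\Q$ whose stalk on the open face $J$ is $(\so_{Y_J,y}^\times)_\Q$. The cellular cochain complex of the second summand is the stalk at $y$ of $a_{\bullet*}\so^\times\otimes\Q$. By \eqref{cech}, $\R\Gamma(\Delta,\mathcal G^0)=(\so_{Y,y}^\times)_\Q\oplus\Q^{r+1}$, as required.
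\end{proof}

\begin{remark}
Suppose $C=\Cp$ and the $Y_j$ are proper. Then $k^\times$ and the groups $\Pic^0(Y_J)$ are torsion. By \eqref{spec}, $M^i(X)$ for $i\ge2$ is the cohomology in degree $i-1$ of the complex of N\'eron--Severi groups $s\mapsto\prod_{\#J=s+1}\mathrm{NS}(Y_J)_\Q$.
\end{remark}

\subsection{General affinoids}

\begin{proposition}\label{colim}
For a smooth affinoid $Z/C$ and $i\ge2$, one has $M^i(Z)=\varinjlim_Y\h^i(Y,\so_Y^\times)_\Q$. The limit is over the special fibres of all admissible formal models.
\end{proposition}

\begin{proof}
As $W$ runs over the quasi-compact neighbourhoods of a point of the adic space $Z$, the sets $|W|$ intersect in one point. By \S\ref{berk}, $M^i(Z)$ can therefore be computed in the analytic topology.

The spectral space $Z$ is the limit of the $Y$, and $(\so^+)^\times/U=\varinjlim\lambda^{-1}\so_Y^\times$. Cohomology commutes with this limit, so it suffices to show that $\mathcal D=\so^\times/(\so^+)^\times$ is acyclic. After multiplication by a power of $p$, a section of $\mathcal D$ on a quasi-compact open is given by a finitely generated open ideal on an open subset of some model. This ideal extends to the whole model, and the extension generates an invertible ideal of $\so^+$. So every section of $\mathcal D$ on a quasi-compact open extends to $Z$. On a spectral space this implies acyclicity \cite{Ke}.
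\end{proof}

\begin{lemma}\label{alter}
Let $V'\to V$ be an alteration of a smooth connected variety over $C$. Let $Z\subset V^{\rm an}$ be a quasi-compact open, with preimage $Z'$. Then $M^j(Z)\to M^j(Z')$ is injective for all $j$.
\end{lemma}

\begin{proof}
By flattening \cite[5.2.2]{RG} and Hironaka's principalization, $V'\to V$ is dominated by a composite $V_2\to V_1\to V$. Here $V_1\to V$ is a sequence of blow-ups with smooth centres, and $V_2\to V_1$ is finite flat of positive degree. It suffices to treat these two kinds of maps.

For a finite flat map, the norm preserves principal units. Divided by the degree, it gives a retraction.

Let $\pi$ be a blow-up with smooth centre $D$ of codimension at least $2$ and exceptional divisor $E$. The class of $E$ with support in $E$ defines a morphism $\Q_E[-1]\to\V$, hence $\Q_D[-1]\to\R\pi_*\V$ on $|Z|$. By Lemma \ref{good}, a projective space over $F$ has $M^0=\V(F)$, has $M^1=\Q$ spanned by $\so(-1)$, and has no other cohomology. So $\V\oplus\Q_D[-1]\to\R\pi_*\V$ is an isomorphism on stalks.
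\end{proof}

Let $Z=\widehat{\mathcal Z}_C$ be as in (E). By \cite[Theorem 6.5]{dJ}, after enlarging $K$ there are an alteration $\mathcal Z'\to\mathcal Z$ and an open immersion of $\mathcal Z'$ into a projective strictly semistable $\so_K$-scheme. We write
\begin{equation}\label{setup}
Y\subset\overline Y,\qquad Z'=\widehat{\mathcal Z'}_C
\end{equation}
for the two geometric special fibres and for the preimage of $Z$.

\begin{corollary}\label{finite}
For a smooth affinoid $Z$ over $\Cp$, all the spaces $M^j(Z)$ are finite-dimensional.
\end{corollary}

\begin{proof}
Each $Y^{(s)}$ is open in a smooth projective scheme over $\Fb$. So its unit group and its Picard group have finite rank. Apply \eqref{spec}, Proposition \ref{ss} and Lemma \ref{alter}.
\end{proof}

\section{The $p'$-part}\label{prime}

As in \cite[\S4]{GJ}, $\hsum\h^i_{\et}(X,\mu_{\ell^\infty})$ is the completion of the direct sum for the topology defined by the kernels of the restrictions to the $X_n$.

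\begin{lemma}\label{sum}
$\hsum\h^i_{\et}(X,\mu_{\ell^\infty})=\varprojlim_n\h^i_{\et}(X_n,\mu_{p'})$.
\end{lemma}

\begin{proof}
The completion is $\varprojlim I_n$, where $I_n$ is the image of the direct sum in $\h^i_{\et}(X_n,\mu_{p'})$. Let $(x_n)$ be any compatible family. For each $\ell$, the $\ell$-primary parts of the $x_n$ form a compatible family, which lifts to $\h^i_{\et}(X,\mu_{\ell^\infty})$. Each $x_n$ has finitely many nonzero primary parts, so $x_n\in I_n$.
\end{proof}

For a fixed $\ell$, the groups $\h^j_{\et}(X_n,\mu_{\ell^\infty})$ are artinian, so they form a Mittag-Leffler system. The difficulty is to make the images stabilize for all $\ell$ at once.

\subsection{Top degree}

\begin{proposition}\label{runge}
Let $Z_0$ be a Weierstrass domain in a smooth affinoid $Z/C$ of dimension $d$. For $p\nmid m$, the map $\h^d_{\et}(Z,\Z/m)\to\h^d_{\et}(Z_0,\Z/m)$ is surjective.
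\end{proposition}

\begin{proof}
Assume $Z$ connected. Take $\mathcal Z=\Spec A$ as in (E), with generic fibre $V$. After approximating and enlarging $K$, we have $Z_0=\{|f_1|,\dots,|f_r|\le1\}$ with $f_j\in A[1/p]$. Then $\mathcal Z_0=\Spec A[f_1,\dots,f_r]$ is a model of $Z_0$ with the same generic fibre $V$. It suffices to show that $\h^d_{\et}(V_C,\Z/m)\to\h^d_{\et}(Z_0,\Z/m)$ is onto.

Replace $K$ by the completion of its maximal unramified extension, and then by a finite extension. We may thus assume that its Galois group $G_K$ acts trivially on these two finite groups. Let $j:V\to\mathcal Z_0$ be the inclusion and $Y_0$ the special fibre.

We use Gabber's affine Lefschetz theorem \cite[XV, 1.1.2]{ILO}, as Hansen does for Artin vanishing in \cite{Ha}. It implies that the affine scheme $\mathcal Z_0$ over the strictly henselian ring $\so_K$ has cohomological dimension at most $d+1$ for $\Z/m$-sheaves. So $\h^{d+2}_{\et}(\mathcal Z_0,j_!\Z/m)=0$, and
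\[\h^{d+1}_{\et}(V,\Z/m)\to\h^{d+1}_{\et}(Y_0,(\R j_*\Z/m)|_{Y_0})\]
is onto. Both $V_C$ and $Z_0$ have cohomology in degrees at most $d$, and $G_K$ has cohomological dimension $1$. By Hochschild--Serre, the displayed map is obtained by applying $\h^1(G_K,-)$ to $\h^d_{\et}(V_C,\Z/m)\to\h^d_{\et}(Z_0,\Z/m)$. On trivial $\Z/m$-modules this functor is the twist $B\mapsto B(-1)$. The claim follows.
\end{proof}

\subsection{Degree one}
Call a group \emph{uniform} if it is isomorphic to $(\Q/\Z[1/p])^b\oplus\Phi$, with $b<\infty$ and $\Phi$ finite of order prime to $p$. An extension of uniform groups is uniform, and so is the quotient of a uniform group by a uniform subgroup. A decreasing sequence of uniform groups is stationary: first $b$ stabilizes, hence the divisible part does, and then the finite quotient does.

\begin{lemma}\label{unif}
Let $Z_0$ be a quasi-compact open, possibly empty, in a smooth affinoid $Z/C$. Then the relative cohomology group $\h^1_{\et}(Z,Z_0;\mu_{p'})$ is uniform.
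\end{lemma}

\begin{proof}
In this proof all sheaves are \'etale sheaves. Choose a formal model of $Z$ in which $Z_0$ comes from an open subset. By \cite[Theorem 3.3.1]{Te}, every quasi-compact admissible formal $\so_C$-scheme with smooth generic fibre has a rig-\'etale covering by a strictly semistable one. The usual inductive construction gives a simplicial formal scheme over our model, with quasi-compact strictly semistable terms, whose generic fibre is an \'etale hypercovering of $Z$. Let $Y_\bullet$ be its special fibre, and $Y_\bullet^0$ the open part corresponding to $Z_0$.

In a chart \eqref{chart}, $\lambda_*\so^\times$ is generated by the units of the model, $C^\times$ and the $T_j$ (see \cite[\S1.6]{CK}). For $p\nmid m$, the sheaf $\R^1\lambda_*\mu_m$ is generated by the Kummer classes of the $T_j$ \cite{Na}. Fix a section $p^\Q\subset C^\times$ of $v$. Let $\mathcal L$ be the quotient of $\lambda_*\so^\times$ by the subsheaf $p^\Q\cdot(1+\mathfrak m_C\so)$, where $\so$ is the structure sheaf of the model. This subsheaf is uniquely $m$-divisible. We obtain
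\[\tau_{\le1}\R\lambda_*\mu_m\simeq[\mathcal L\xrightarrow{m}\mathcal L],\qquad0\to\so_Y^\times\to\mathcal L\to a_{0*}\Z/\Z\to0,\]
functorially in the model. With $B^j=\h^j(Y_\bullet,Y^0_\bullet;\mathcal L)[1/p]$ this gives
\begin{equation}\label{BB}
0\to B^0\otimes\Q/\Z[1/p]\to\h^1_{\et}(Z,Z_0;\mu_{p'})\to B^1_{\rm tors}\to0 .
\end{equation}

We now use the $1$-motivic sheaves of Barbieri-Viale and Kahn, with $p$ inverted. These are the sheaves on smooth $k$-schemes that receive a map from a semi-abelian variety with constant, finitely generated kernel and cokernel. They are stable under kernels, cokernels and extensions. For $\pi:W\to\Spec k$ smooth, separated and of finite type, $\pi_*\Gm$ and $\R^1\pi_*\Gm$ are $1$-motivic \cite[Theorem 3.3.1, Proposition 3.4.1]{BK}.

By \eqref{cech}, which stays exact after a smooth base change, the same holds for each term of $Y_\bullet$ and $Y^0_\bullet$. By the simplicial spectral sequence and the exact sequence of a pair, it holds in degrees $0$ and $1$ for $(Y_\bullet,Y_\bullet^0)$. The sheaf $a_{0*}\Z/\Z$ is resolved by the $a_{s*}\Z$, $s\ge1$, so its $\h^0$ and $\h^1$ are finitely generated.

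Evaluating on $k$, we find for $j=0,1$ a semi-abelian variety $G$ and a map $G(k)[1/p]\to B^j$ whose kernel $P$ and cokernel $P'$ are finitely generated over $\Z[1/p]$. Its image is divisible, so $B^j\simeq(G(k)[1/p]/P)\oplus P'$. Hence $B^j\otimes\Q/\Z[1/p]=P'\otimes\Q/\Z[1/p]$ is uniform. The torsion of $G(k)[1/p]/P$ is an extension of $P\otimes\Q/\Z[1/p]$ by $G(k)[1/p]_{\rm tors}/P_{\rm tors}$, so $B^j_{\rm tors}$ is uniform too. We conclude by \eqref{BB}.
\end{proof}

\begin{proposition}\label{ML1}
For every smooth Stein space, the system $(\h^1_{\et}(X_n,\mu_{p'}))_n$ is Mittag-Leffler.
\end{proposition}

\begin{proof}
Take coefficients in $\mu_{p'}$, and let $n'\ge n$. The cokernel of $\h^0(X_{n'})\to\h^0(X_n)$ is uniform. By Lemma \ref{unif} and the exact sequence of the pair, the kernel of $\h^1(X_{n'})\to\h^1(X_n)$ is uniform. The source is uniform by the same lemma, so the image is uniform. These images decrease with $n'$, so they stabilize.
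\end{proof}

\section{On torsion of the $\Gm$-cohomology of affinoids}\label{tors}

\subsection{Top degree over $\Cp$}

\begin{theorem}\label{top}
If $Z$ is a smooth affinoid of dimension $d\ge2$ over $\Cp$, then $M^d(Z)=0$.
\end{theorem}

We may assume $Z$ connected, and we use the notation \eqref{setup}. Fix $\ell\ne p$ and a lift of Frobenius. Write $\h^j(Y)$ for \'etale cohomology with coefficients in $\Q_\ell$, and $\Psi$ for the complex of nearby cycles of $\Q_\ell$. A subscript $w$ denotes the part of weight $w$, which is an exact functor. For $W$ smooth, $\h^j(W)$ has weights at least $j$ \cite{De}. In the targets of Kummer maps and Chern classes we identify $\Q_\ell(1)$ with $\Q_\ell$; weights refer to the untwisted groups.

The theorem rests on two lemmas.

\begin{lemma}\label{kummer}
The Kummer map $\kappa:\h^d(Y,\so_Y^\times)_\Q\to\h^{d+1}(Y)$ is injective, with image in $\h^{d+1}(Y)_2$.
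\end{lemma}

\begin{lemma}\label{weight}
The specialization map $\h^{d+1}(Y)_2\to\h^{d+1}(Y,\Psi)=\h^{d+1}(Z')$ is injective.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{top}]
The sequences $0\to\mu_{\ell^n}\to\Ob\to\Ob\to0$ define a functorial map $M^d\to\h^{d+1}$ on quasi-compact spaces. It is compatible with $\kappa$, through $\lambda^{-1}\so_Y^\times\to\Ob$. By Lemma \ref{alter}, Proposition \ref{ss} and the two lemmas, the composite
\[M^d(Z)\to M^d(Z')=\h^d(Y,\so_Y^\times)_\Q\to\h^{d+1}(Z')\]
is injective. It factors through $\h^{d+1}(Z)$, which is zero by (A).
\end{proof}

\begin{proof}[Proof of Lemma \ref{kummer}]
The schemes $Y^{(d)}$, $Y^{(d-1)}$, $Y^{(d-2)}$ are smooth of dimensions $0,1,2$. Since $k^\times$ is torsion, \eqref{spec} gives
\[\h^d(Y,\so_Y^\times)_\Q=\coker\big(\delta:\Pic(Y^{(d-2)})_\Q\to\Pic(Y^{(d-1)})_\Q\big).\]
Jacobians over $\Fb$ have only torsion points. So $c_1:\Pic(Y^{(d-1)})\otimes\Q_\ell\to\h^2(Y^{(d-1)})$ is an isomorphism: both sides have one coordinate, the degree, for each proper curve.

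Consider the spectral sequence $E_1^{s,q}=\h^q(Y^{(s)})\Rightarrow\h^{s+q}(Y)$. The term $E_1^{d-1,2}$ has weight $2$. For $r\ge2$, the differentials $d_r$ into it start in weights at least $3$, and all differentials out of it vanish. Also $E_1^{d,1}=0$. Hence
\[\coker\big(\delta:\h^2(Y^{(d-2)})\to\h^2(Y^{(d-1)})\big)\subset\h^{d+1}(Y)_2 .\]
The Kummer sequence is compatible with \eqref{cech}, so up to sign $\kappa$ is the map between these two cokernels induced by $c_1$. It remains to show that $\Pic(Y^{(d-2)})\otimes\Q_\ell$ and $\h^2(Y^{(d-2)})$ have the same image in $\h^2(Y^{(d-1)})$.

Only classes $u\in\h^2(Y^{(d-2)})$ of weight $2$ matter. Such a class extends to $\bar u\in\h^2(\overline Y^{(d-2)})$, because $\h^3$ with support in the boundary has weights at least $3$ by duality. On a smooth projective surface, the cup product is nondegenerate on the span of divisor classes. Let $u'$ be the orthogonal projection of $\bar u$ to this span. Then $u'$ and $u$ have the same degree on every proper curve in $Y^{(d-2)}$, so $\delta u'=\delta u$.
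\end{proof}

\begin{proof}[Proof of Lemma \ref{weight}]
Put $Q=\tau_{\ge1}\Psi$. In view of the triangle $\Q_\ell\to\Psi\to Q$, we must show that $\h^d(Y,\Psi)_2\to\h^d(Y,Q)_2$ is onto. We use the description of nearby cycles and the weight spectral sequence from \cite{RZ} and \cite[\S\S1--2]{Sa}. There are resolutions
\[0\to\mathcal H^q(\Psi)\to a_{q*}\Q_\ell(-q)\xrightarrow{\delta}\cdots\xrightarrow{\delta}a_{d*}\Q_\ell(-q)\to0 .\]
So the only terms contributing to $\h^*(Y,Q)_2$ are the groups $\h^0(Y^{(s)})(-1)$ with $q=1$. Since $d\ge2$, we get
\[\h^d(Y,Q)_2=\coker\big(\delta:\h^0(Y^{(d-1)})\to\h^0(Y^{(d)})\big)(-1).\]
The same formula holds for $\overline Y$. Hence $\h^d(\overline Y,Q)_2\to\h^d(Y,Q)_2$ is onto, and we may assume $Y=\overline Y$. Let $b$ be the dimension of the cokernel above, and put $H=\h^d(\overline Y,\Psi)$.

We recall the well-known extreme case of the weight-monodromy conjecture. The weight spectral sequence identifies $H_0$ with $\coker\delta$. Up to a twist, it identifies $H_{2d}$ with the kernel of the Gysin map $\h^0(\overline Y^{(d)})\to\h^2(\overline Y^{(d-1)})$, which is the transpose $\delta^t$. The power $N^d:H_{2d}\to H_0$ of the monodromy is induced by the identity of $\h^0(\overline Y^{(d)})$. The map $\ker\delta^t\to\coker\delta$ is defined over $\Q$, and it is bijective because the standard form on $\Q^{\overline Y^{(d)}}$ is positive definite.

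Consequently $N:H_2\to H_0$ is onto, and has rank $b$. It kills the image of $\h^d(\overline Y)$, on which inertia acts trivially. So the cokernel of $\h^d(\overline Y)_2\to H_2$ has dimension at least $b$. This cokernel embeds in $\h^d(\overline Y,Q)_2$, which has dimension $b$. The embedding is therefore onto.
\end{proof}

\subsection{Products of curves}
Let $E_q$ be a Tate curve. The skeleton $\Sigma\simeq(\mathbf R/\Z)^j$ of $E_q^j$ is a retract of $|E_q^j|$. Let $\gamma_j\in\h^j(|E_q^j|,\Z)$ be the pull-back of a generator of $\h^j(\Sigma,\Z)$. Let $S\subset E_q$ be the complement of a small open disc around $0$. It is an affinoid, and $\Sigma\subset|S^j|$.

\begin{proposition}\label{counter}
Suppose that $2\le i<d$, or that $2\le i=d$ and $k\ne\Fb$. There are a product $X$ of $d$ smooth affine curves, an affinoid open $Z\subset X$, and a class in $\h^i_{\et}(X,\Gm)$ whose image in $M^i(Z)$ is nonzero.
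\end{proposition}

\begin{proof}
If $i<d$, take
\[X=(E_q\setminus0)^i\times\Gm\times\mathbb A^{d-i-1},\qquad Z=S^i\times\mathbf S\times\mathbf B^{d-i-1}.\]
The class $\gamma_i\cup T$ is nonzero in $M^i(Z)$ by Lemma \ref{homot}.

Now let $i=d$ and $k\ne\Fb$. Choose an elliptic curve $E$ over $\so_C$ whose reduction $E_k$ is defined over $\Fb$. Choose $P\in E(\so_C)$ whose reduction $\bar P$ is not defined over $\Fb$; then $\bar P$ has infinite order. Put $W=(E_k\setminus0)_\eta$ and
\[X=(E_q\setminus0)^{d-1}\times(E_C\setminus0),\qquad Z=S^{d-1}\times W .\]
Let $\pi:|Z|\to|S^{d-1}|$ be the projection. For $x\in\Sigma$, the residue field $k'$ of $\mathcal H(x)$ is purely transcendental over $k$, so $E(k')=E(k)$. By Lemma \ref{good}, $\R^q\pi_*\V=0$ for $q\ge2$, and $\R^1\pi_*\V$ restricts on $\Sigma$ to the constant sheaf $M^1(W)=E(k)_\Q$. The resulting edge map $M^d(Z)\to\h^{d-1}(\Sigma,E(k)_\Q)$ sends $\gamma_{d-1}\cup[\so(P)]$ to $\gamma_{d-1}\otimes\bar P\ne0$.
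\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
Assume (c). Then $M^i(Z)=0$ by \S\ref{berk} and Theorem \ref{top}, and $M^i(X)=0$ by Theorem \ref{main}. This gives (a) by \eqref{aff} and (b) by \eqref{les}.

If (c) fails, the class of Proposition \ref{counter} contradicts both (a) and (b). It also has infinite order in $\gr^2$. On the other hand, exhaust each curve factor of $X$ by the complements of small open discs around its punctures, and let $X_n$ be the products. By the K\"unneth formula, the transition maps of $(\h^i_{\et}(X_n,\mu_{p'}))_n$ are isomorphisms. By Lemma \ref{sum}, the completed sum is then a torsion group, so it is not isomorphic to $\gr^2$.
\end{proof}

\begin{remark}\label{correction}
Over $\Cp$, the group $\h^2_{\et}(S^2,\Ob)$ is torsion and $\h^2_{\et}(S^2\times\mathbf S,\Ob)$ is not. The proof of \cite[Proposition 1.3]{GJ} uses the vanishing of $\h^i_{\et}(Z,\Q)$ for all affinoids, but this group is $\h^i(|Z|,\Q)$. The applications in \cite{GJ} only need the case where $Z$ is a product of discs and annuli, and then $|Z|$ is contractible.
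\end{remark}

\end{document}
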